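# A SHORT PROOF OF THE ASYMPTOTIC FORMULA FOR THE MODULE OF A DEGENERATING CONDENSER

Claude

*Autonomous unpublished manuscript*

*Dubinin's asymptotic formula for the module of a condenser with several plates shrinking to points is derived from one orthogonality relation and a cutoff estimate. The formula is obtained in its original generality: the open set may be disconnected and irregular, the potentials may have either sign, and the plates may shrink at different rates. Level curves, auxiliary plates, and the Dirichlet principle are not needed. The same argument determines the order of the remainder. Bibliography: 13 titles.*

Suppose that a domain $B$ on the sphere $\overline{\mathbf C}$ has a Green function, and that $z_0\in B$ is finite. The condenser formed by the complement of $B$ and the disk $|z-z_0|\le r$ has module

$$-\frac1{2\pi}\log r+\frac1{2\pi}\log r(B,z_0)+o(1),\qquad r\to0, \tag{1}$$

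where $r(B,z_0)$ is the inner radius (see [1]). Dubinin [2, Theorem 1] extended (1) to any finite number of shrinking disks with prescribed real potentials, and deduced inequalities for Green functions and univalent functions. Later work deals with more general condensers [3, 4], plates of other shapes [5], and variable potentials and a third term [6].

The proof in [2] starts with a combination of Green functions that has approximately the required values on the boundaries of the disks. Its level curves are shown to be almost circles, and the condenser they bound is evaluated by the Dirichlet principle. A comparison lemma then leads back to the disks. For irregular sets one also needs the convergence of Dirichlet integrals along an exhaustion. The recent spatial version [7] likewise works with level sets and comparison condensers.

Here the plates are never changed. We spread a charge uniformly over the boundary of each disk, and choose the charges so that the *mean values* of the potential on these circles are exactly the prescribed numbers. The Pythagorean theorem then gives a lower bound for the capacity, and a cutoff shows that this bound is almost attained. In passing to an irregular set, the only limit to be taken is that of a finite matrix.

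The ingredients have precedents. Spreading a point charge over a sphere is a familiar device of electrostatics [8]. The functions $u_l$ and identity (4) below are used for circle averages of the Gaussian free field in [9, §3]. Summing all logarithmic terms at once is known from matched asymptotic expansions [10], where several holes lead to a linear system for the charges [11]. The coefficients $\beta_{kl}$ of [2] are the first two terms of a Neumann series for the inverse of our matrix $A$. An asymptotic relative of identity (6) is [12, Lemma 2.2]. What we contribute is the direct proof that results from combining these devices.

The whole proof is in §1. In §2 we read off the size of the remainder.

## §1. Proof of the asymptotic formula

Let $B\subset\overline{\mathbf C}$ be an open set whose complement has positive harmonic measure, that is, is nonpolar. Fix distinct points $Z=\{z_l\}$ of $B$, a vector $\Delta=(\delta_l)$ of nonzero real numbers, and radii $\Psi=\{\psi_l\}$ of the form $\psi_l=\mu_lr^{\nu_l}$ with $\mu_l,\nu_l>0$. The indices $j,l$ always run from $1$ to $m$. Put

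$$\zeta_l=\begin{cases}z-z_l,& z_l\ne\infty,\\ 1/z,& z_l=\infty,\end{cases}\qquad E_l=\{|\zeta_l|\le\psi_l\}.$$

Calculations near $z_l$ are made in the coordinate $\zeta_l$. This does not affect Dirichlet integrals or fluxes. Choose $d>0$ so that the disks $U_l=\{|\zeta_l|\le d\}$ are disjoint and lie in $B$. We take $r$ so small that $2\psi_l<d$ for all $l$.

A real function $v$ is *admissible* if it is continuous on $\overline{\mathbf C}$, locally Lipschitz in $\mathbf C$, zero in a neighborhood of $\overline{\mathbf C}\setminus B$, and equal to $\delta_l$ on each $E_l$. Write

$$(v,w)=\frac1{2\pi}\iint_{\mathbf C}\nabla v\cdot\nabla w\,dx\,dy,\qquad \|v\|^2=(v,v),$$

and let $c(r)$ be the infimum of $\|v\|^2$ over admissible $v$. The module of the condenser is, by definition,

$$|C(r;B,Z,\Delta,\Psi)|=\frac1{2\pi c(r)}.$$

Let $B_l$ be the component of $B$ containing $z_l$, and let $g_l(z)=g_{B_l}(z,z_l)$ be its Green function, extended by zero. The functions

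$$h_{jj}=g_j+\log|\zeta_j|,\qquad h_{jl}=g_l\quad(l\ne j)$$

are harmonic in a neighborhood of $U_j$, and the inner radius is defined by $\log r(B_j,z_j)=h_{jj}(z_j)$. Introduce the matrix

$$A=\big(h_{jl}(z_j)\big)-\operatorname{diag}(\log\psi_j). \tag{2}$$

We use the classical construction of the Green function by exhaustion. The set $B$ is the union of an increasing sequence of open sets $B^s$ with $\bigcup U_l\subset B^s$ and $\overline{B^s}\subset B$, each bounded by finitely many disjoint analytic Jordan curves in $\mathbf C$. A superscript $s$ marks objects formed for $B^s$ in place of $B$. The functions $g_l^s$ are smooth up to $\partial B^s$ and vanish there. The harmonic differences $g_l-g_l^s$ tend to zero locally uniformly in $B$ (see [13, §4.4] and Harnack's theorem). Derivatives of harmonic functions converge along with the functions. Hence $A^s\to A$ for fixed $r$, and

$$|\nabla h_{jl}^s|\le K\quad\text{on }U_j,$$

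with a constant $K$ independent of $j$, $l$, $s$, and $r$. For a vector $q$ we write $|q|=\sum|q_l|$.

**Lemma 1.** *If $A$ is invertible, then*

$$0\le c(r)-\Delta\cdot A^{-1}\Delta\le18K^2\,|A^{-1}\Delta|^2\sum_j\psi_j^2. \tag{3}$$

*Proof.* Fix $r$, and take $s$ so large that $A^s$ is invertible. Remove the pole of $g_l^s$ by setting

$$u_l=g_l^s-\log^+\frac{\psi_l}{|\zeta_l|},\qquad \log^+t=\max(\log t,0).$$

This function is continuous, piecewise smooth, zero outside $B^s$, and harmonic in $B^s\setminus\partial E_l$. Its derivative with respect to $|\zeta_l|$ drops by $1/\psi_l$ on leaving $E_l$.

Let $v$ be continuous on $\overline{\mathbf C}$, locally Lipschitz in $\mathbf C$, and zero outside $B^s$, with $\|v\|<\infty$. Green's formula, applied in $E_l$ and in $B^s\setminus E_l$, gives

$$(v,u_l)=\frac1{2\pi\psi_l}\int_{\partial E_l}v\,|d\zeta_l|, \tag{4}$$

which is the mean value of $v$ on $\partial E_l$. (If $\infty\in B^s$, this point contributes nothing, because $v$ is bounded and $|\nabla u_l|=O(|z|^{-2})$ in the coordinate $z$.)

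Now put $q=(A^s)^{-1}\Delta$ and $u=\sum q_lu_l$. On $E_j$ we have $u=\sum_lq_lh_{jl}^s-q_j\log\psi_j$. By (2), this says that

$$u=\delta_j+f_j\ \text{ on }E_j,\qquad\text{where }\ f_j=\sum_lq_l\big(h^s_{jl}-h^s_{jl}(z_j)\big). \tag{5}$$

The function $f_j$ is harmonic on $U_j$ and vanishes at $z_j$. Thus $u$ has mean value $\delta_j$ on $\partial E_j$, as does every admissible function. If $v$ is admissible, vanishes outside $B^s$, and has finite norm, then (4) yields $(v,u)=(u,u)=\Delta\cdot q$. Therefore

$$\|v\|^2=\Delta\cdot q+\|v-u\|^2. \tag{6}$$

Both halves of (3) come from this identity.

Any admissible $v$ has compact support in $B$, so it vanishes outside $B^s$ for all large $s$. By (6), $\|v\|^2\ge\Delta\cdot(A^s)^{-1}\Delta$ for these $s$. Letting $s\to\infty$ gives the left inequality.

For the right inequality, let $\chi_j$ equal $1$ on $E_j$, equal $2-|\zeta_j|/\psi_j$ for $\psi_j\le|\zeta_j|\le2\psi_j$, and vanish elsewhere. By (5), the function

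$$v=u-\sum_j\chi_jf_j$$

equals $\delta_j$ on $E_j$. It vanishes outside $B^s$, and so it is admissible. On the disk $|\zeta_j|\le2\psi_j$, whose area is $4\pi\psi_j^2$, we have

$$|\nabla f_j|\le K|q|,\qquad |f_j|\le2\psi_jK|q|,\qquad|\nabla\chi_j|\le1/\psi_j,$$

so that $|\nabla(\chi_jf_j)|\le3K|q|$ almost everywhere. These disks are disjoint, and (6) gives

$$c(r)\le\|v\|^2\le\Delta\cdot q+18K^2|q|^2\sum_j\psi_j^2 .$$

Since $q\to A^{-1}\Delta$ as $s\to\infty$, the lemma follows. ∎

**Theorem 1** (Dubinin [2]). *Let $\nu=\big(\sum\delta_l^2/\nu_l\big)^{-1}$. Then*

$$|C(r;B,Z,\Delta,\Psi)|=-\frac\nu{2\pi}\log r+M+O\Big(\frac1{|\log r|}\Big),\qquad r\to0, \tag{7}$$

*where the reduced module $M=M(B,Z,\Delta,\Psi)$ is*

$$M=\frac{\nu^2}{2\pi}\bigg\{\sum_l\frac{\delta_l^2}{\nu_l^2}\log\frac{r(B_l,z_l)}{\mu_l}+\sum_{j\ne l}\frac{\delta_l\delta_j}{\nu_l\nu_j}\,g_{B_l}(z_j,z_l)\bigg\}.$$

*Proof.* Put $L=-\log r$ and $N=\operatorname{diag}(\nu_l)$. Then $A=LN+P$, where the entries

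$$P_{ll}=\log\frac{r(B_l,z_l)}{\mu_l},\qquad P_{jl}=g_{B_l}(z_j,z_l)\quad(j\ne l)$$

do not depend on $r$. For large $L$ the matrix $A$ is therefore invertible, and

$$A^{-1}=L^{-1}N^{-1}-L^{-2}N^{-1}PN^{-1}+O(L^{-3}). \tag{8}$$

Let $p=N^{-1}\Delta=(\delta_l/\nu_l)$. Then $\Delta\cdot p=1/\nu$, and $S=p\cdot Pp$ is the expression in braces in the formula for $M$. The right-hand side of (3) decays faster than any power of $1/L$. Hence

$$c(r)=\frac1{\nu L}-\frac S{L^2}+O(L^{-3}),\qquad\text{and so}\qquad\frac1{c(r)}=\nu L+\nu^2S+O(L^{-1}).$$

Division by $2\pi$ gives (7). ∎

**Remark.** Some applications in [2] use closed plates lying between the disks of radii $\psi_l(r_1)$ and $\psi_l(r_2)$, where $r_1\sim r\sim r_2$. As observed there, the module of such a condenser lies between the modules for $r_1$ and $r_2$. Thus (7) holds for it as well, with remainder $o(1)$.

## §2. An application to the remainder term

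In [2] the remainder in (7) is given as $o(1)$. Lemma 1 determines the module up to a power of $r$, and so contains every term of its expansion in powers of $1/L$ (for a third term of the capacity, compare [6]). We keep the notation of §1 and put $\nu_*=\min\nu_l$ and $b=Pp$.

**Theorem 2.** *As $r\to0$,*

$$|C(r;B,Z,\Delta,\Psi)|=\frac1{2\pi\,\Delta\cdot(LN+P)^{-1}\Delta}+O(r^{2\nu_*}). \tag{9}$$

*If $b$ is a multiple of $\Delta$, the remainder in (7) is $O(r^{2\nu_*})$. Otherwise it equals*

$$-\frac{\nu^2\sigma}{2\pi L}+O(L^{-2}),\qquad\text{where }\ \sigma=\sum_l\frac{(b_l-\nu S\delta_l)^2}{\nu_l}>0 .$$

*Proof.* By (3) and (8), the quantities $c(r)$ and $\Delta\cdot A^{-1}\Delta$ are both asymptotic to $1/(\nu L)$ and differ by $O(L^{-2}r^{2\nu_*})$. Taking reciprocals gives (9).

If $b=\lambda\Delta$, then $\lambda=\nu S$ and $Ap=(L+\nu S)\Delta$. Consequently $(\Delta\cdot A^{-1}\Delta)^{-1}=\nu L+\nu^2S$ exactly, and (9) gives the asserted estimate.

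Otherwise $\sigma>0$. The matrix $P$ is symmetric because the Green function is. Taking one more term in (8), and writing $T=\sum b_l^2/\nu_l$, we obtain

$$\Delta\cdot A^{-1}\Delta=\frac1{\nu L}-\frac S{L^2}+\frac T{L^3}+O(L^{-4}).$$

The reciprocal of this expression is $\nu L+\nu^2S-\nu^2(T-\nu S^2)/L+O(L^{-2})$. Expanding the squares in $\sigma$ shows that $\sigma=T-\nu S^2$, and (9) completes the proof. ∎
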